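\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A short proof of Sun's refinement]
{A short proof of Sun's refinement of the\\ van Hamme--Mortenson congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B65; Secondary 05A19, 11A07, 11B68}

\begin{abstract}
Let $p>3$ be a prime and let $E_n$ denote the $n$th Euler number.
A theorem of Z.-W. Sun asserts that
\[
\sum_{k=0}^{N}(4k+1)\binom{-1/2}{k}^3\equiv(-1)^{(p-1)/2}p+p^3E_{p-3}\pmod{p^4}
\]
for $N=(p-1)/2$ and for $N=p-1$. We give a short self-contained proof whose
only arithmetic input is Fermat's little theorem. It rests on the fact that
the polynomial $\sum_{k=0}^n(x-2k)\binom xk^3$ is invariant, up to sign, under
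$x\mapsto n-x$.
\end{abstract}

\maketitle

\section{Introduction}

Bauer's series of 1859,
\[
\sum_{k=0}^\infty(4k+1)\binom{-1/2}{k}^3
=\sum_{k=0}^\infty(4k+1)\frac{\binom{2k}{k}^3}{(-64)^k}=\frac2\pi,
\]
has a $p$-adic counterpart: for an odd prime $p$, the terms with
$k\le(p-1)/2$ add up to $(-1)^{(p-1)/2}p$ modulo $p^3$. This was predicted by
van Hamme \cite{vH} in 1997 and established by E. Mortenson \cite{Mo} in 2008.
Other proofs are due to W. Zudilin \cite{Zu} and L. Long \cite{Lo}.

We write $(\frac{\cdot}{p})$ for the Legendre symbol, and we take congruences
in the ring $\mathbb Z_{(p)}$ of rational numbers with denominator prime to
$p$. The Euler numbers are the integers $E_n$ with
\[
\frac1{\cosh t}=\sum_{n=0}^\infty E_n\frac{t^n}{n!}.
\]

Our purpose is to give a simple proof of the following refinement, the main
theorem (Theorem 1.1) of Z.-W. Sun's paper \cite{Su2}.

\begin{theorem}\label{main}
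For every odd prime $p$,
\begin{equation}\label{tail}
\sum_{k=0}^{p-1}(4k+1)\frac{\binom{2k}{k}^3}{(-64)^k}
\equiv\sum_{k=0}^{(p-1)/2}(4k+1)\frac{\binom{2k}{k}^3}{(-64)^k}\pmod{p^4}.
\end{equation}
If $p>3$, then moreover
\begin{equation}\label{half}
\sum_{k=0}^{(p-1)/2}(4k+1)\frac{\binom{2k}{k}^3}{(-64)^k}
\equiv p\left(\frac{-1}{p}\right)+p^3E_{p-3}\pmod{p^4}.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{Su2}, \eqref{half} is stated for all odd primes, but it is false for
$p=3$. Its two sides are then $3/8$ and $24$, and their difference $-189/8$ is
not divisible by $81$. (The papers \cite{GW} and \cite{WTH} quote it with
$p>3$.) Congruence \eqref{all} below holds for every odd prime, and for $p=3$
it gives the correct value $-3+2\cdot3^3$ modulo $3^4$.
\end{remark}

The proof in \cite{Su2} combines a WZ pair of S. B. Ekhad and D. Zeilberger
\cite{EZ}, the congruences of Wolstenholme and Morley, and an evaluation of
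$\sum_{0<k<p/2}4^k/\bigl(k(2k-1)\binom{2k}k\bigr)$ modulo $p$ taken from
\cite{Su1}. V. J. W. Guo and C. Wang \cite{GW} extended this WZ approach to an
arbitrary $p$-adic parameter, and a $q$-analogue is proved in \cite{WTH}.

The shortest earlier argument that we know of is that of Z.-H. Sun
\cite[Theorem 4.1]{S}, which treats the sum up to $p-1$. He shifts $x$ in
$\sum_{k=0}^{p-1}(x-2k)\binom xk^3$ by a recurrence until $x$ is a multiple of
$p$. He evaluates the boundary term of each shift by Lucas' theorem, handles
the remaining sum by Wolstenholme's congruence for $\sum1/k^2$, and quotes a
congruence for Euler polynomials. To reach \eqref{half} one must add the
separate computation with reciprocals of binomial coefficients by which
\eqref{tail} is proved in \cite{Su2}.

We observe that if the length of the sum is lowered together with $x$, then
the boundary terms are themselves the terms of a sum of the same kind. The
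recurrence thus becomes an exact symmetry, and with $m=(p-1)/2$ it gives
\begin{equation}\label{exact}
\sum_{k=0}^{m}(4k+1)\binom{-1/2}{k}^3=(-1)^m\sum_{k=0}^{m}(p-4k)\binom{p/2}{k}^3.
\end{equation}
On the right, the term $k=0$ is van Hamme's $(-1)^mp$ and every other term is
visibly a multiple of $p^3$. So Mortenson's theorem is immediate, and
\eqref{half} requires only a reduction modulo $p$. There are no boundary terms
to estimate, and the theorems of Lucas, Wolstenholme and Morley are not needed.
We obtain \eqref{tail} without evaluating any binomial coefficient, by
exhibiting four zeros of a polynomial.

Section 2 contains the whole proof.

\section{Proof of Theorem \ref{main}}

For $n=0,1,2,\ldots$ consider the polynomial
\[
S_n(x)=\sum_{k=0}^n(x-2k)\binom xk^3.
\]

\begin{lemma}\label{reflection}
If $x+y=n$, then $S_n(x)=(-1)^{n+1}S_n(y)$.
\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=0$ holds because $S_0(x)=x$. Let $n\ge1$
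and regard $x$ as an indeterminate. Multiplying the identity
\[
(x-2k)x^3+(2x-k)k^3=(x+k)(x-k)^3
\]
by $x^{-3}\binom xk^3$ and splitting $2x-k$ as $(x+1-2k)+(x+k-1)$, we get
\begin{multline*}
(x-2k)\binom xk^3+(x+1-2k)\binom{x-1}{k-1}^3\\
=(x+k)\binom{x-1}{k}^3-(x+k-1)\binom{x-1}{k-1}^3,
\end{multline*}
where $\binom{x-1}{-1}=0$. Sum over $k=0,\ldots,n$. The right-hand side
telescopes, and $\binom{x-1}{n}=(-1)^n\binom yn$, so
\begin{equation}\label{rec}
S_n(x)+S_{n-1}(x-1)=(x+n)\binom{x-1}{n}^3=(-1)^{n+1}(y-2n)\binom yn^3.
\end{equation}
By the induction hypothesis, $S_{n-1}(x-1)=(-1)^nS_{n-1}(y)$. Substituting this
in \eqref{rec} gives $S_n(x)=(-1)^{n+1}S_n(y)$.
\end{proof}

\begin{remark}
The first equality in \eqref{rec} is Z.-H. Sun's recurrence \cite[(4.1)]{S}
with one term moved to the other side. Lemma \ref{reflection} can also be
derived from Whipple's transformation of a well-poised ${}_6F_5(-1)$
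\cite[\S4.4]{Ba}, so we do not claim it as a new hypergeometric identity. We
have not seen it stated, or applied to these congruences.
\end{remark}

The next lemma is known (see the proof of \cite[Theorem 4.1]{S}); we include a
proof for completeness.

\begin{lemma}\label{euler}
If $p=2m+1>3$ is a prime, then
\[
E_{p-3}\equiv\sum_{k=1}^m\frac{(-1)^{m-k}}{2k^2}\pmod p.
\]
\end{lemma}

\begin{proof}
Take the $(p-3)$th derivative at $t=0$ of the geometric sum
\[
\frac{\cosh pt}{\cosh t}=\sum_{k=-m}^{m}(-1)^{m-k}e^{2kt}.
\]
By Leibniz's rule, the left-hand side gives $E_{p-3}$ plus a multiple of $p$.
As $p-3$ is even and positive, the right-hand side gives
$2\sum_{k=1}^m(-1)^{m-k}(2k)^{p-3}$. Now apply Fermat's little theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $m=(p-1)/2$. Since $\binom{2k}k/(-4)^k=\binom{-1/2}k$, the two sides of
\eqref{tail} are $-2S_{p-1}(-1/2)$ and $-2S_m(-1/2)$.

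(i) For $m<k<p$, the polynomial $\binom xk$ is divisible by $x-m$ in
$\mathbb Z_{(p)}[x]$. Hence
\[
S_{p-1}(x)-S_m(x)=\sum_{m<k<p}(x-2k)\binom xk^3=(x-m)^3U(x)
\]
with $U\in\mathbb Z_{(p)}[x]$. At $x=p+m$, the substitution $k\mapsto p+m-k$
preserves the range of summation and changes the sign of each term, so
$U(p+m)=0$. As $-1/2\equiv p+m\pmod p$, it follows that $p\mid U(-1/2)$.
Therefore
\[
S_{p-1}(-1/2)-S_m(-1/2)=(-p/2)^3\,U(-1/2)\equiv0\pmod{p^4},
\]
which is \eqref{tail}.

(ii) Lemma \ref{reflection} with $n=m$, $x=-1/2$ and $y=p/2$ is the identity
\eqref{exact}. For $1\le k\le m$ we have
$\binom{p/2-1}{k-1}\equiv\binom{-1}{k-1}=(-1)^{k-1}\pmod p$, and so
\[
(p-4k)\binom{p/2}{k}^3=p^3\,\frac{p-4k}{8k^3}\binom{p/2-1}{k-1}^3
\equiv p^3\,\frac{(-1)^k}{2k^2}\pmod{p^4}.
\]
Thus \eqref{exact} becomes
\begin{equation}\label{all}
\sum_{k=0}^{m}(4k+1)\binom{-1/2}{k}^3
\equiv(-1)^mp+p^3\sum_{k=1}^m\frac{(-1)^{m-k}}{2k^2}\pmod{p^4}.
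\end{equation}
For $p>3$ this is \eqref{half}, by Lemma \ref{euler} and
$(-1)^m=(\frac{-1}p)$.
\end{proof}

\begin{remark}
The pairing of terms in (i) is an exact form of a symmetry that Z.-W. Sun
\cite{Su2} uses modulo $p$. The termwise reduction in (ii) also occurs as one
of the steps in the proof of \cite[Theorem 4.1]{S}.
\end{remark}

\end{document}
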